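\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\mbS{{\mathbb S}}
\def\CP{{\mathbb{CP}}}
\def\cF{{\mathcal F}}
\newcommand{\om}{\omega}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Extensions with the least number of degenerate orbits]{Extending Hamiltonian $\mbS^1$-spaces to integrable systems with the least number of degenerate orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hohloch \& Palmer proved that every effective Hamiltonian $\mbS^1$-action on a compact symplectic four-manifold extends to a hypersemitoric system, that is, an integrable system whose degenerate singular points are all parabolic. We determine the least possible number of parabolic orbits. It is $\max\{W-2,0\}$ if the action has exactly one fixed surface, where $W$ is read off from the Karshon graph, and zero otherwise. In particular, this characterizes the actions that extend to a system without degenerate points. We also give the formula for proper momentum maps and show that the minimum is attained in the real analytic category.

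In the compact case we find all combinations of parabolic orbits, hyperbolic-elliptic points and focus-focus points that occur in hypersemitoric extensions of a given action. If arbitrary degenerate singularities are allowed, then one degenerate point always suffices, but the extensions that beat our formula form a nowhere dense set.
\end{abstract}

\maketitle

\section{Introduction}

Many integrable systems of classical mechanics have a rotational symmetry, so that one of their integrals generates a circle action. Conversely, one may start with a Hamiltonian circle action in dimension four and search for a second integral whose singularities are as simple as possible. Degenerate singularities cannot always be avoided. In this paper we find out exactly when they are needed, and how many.

\subsection{Integrable systems extending an $\mbS^1$-action}

\begin{definition}
A \emph{Hamiltonian $\mbS^1$-space} $(M,\om,J)$ is a connected symplectic four-manifold, not necessarily compact, with a proper function $J\colon M\to\R$ generating an effective $\mbS^1$-action. An \emph{extension} is a smooth $\mbS^1$-invariant function $H$ such that $\dd J\wedge \dd H\neq0$ almost everywhere. It is \emph{hypersemitoric} if every singular point of $(J,H)$ is non-degenerate or parabolic.
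\end{definition}

The types of singular points are recalled in Section~\ref{sec:sing}. The word \emph{orbit} always refers to the $\mbS^1$-action.

Hohloch \& Palmer~\cite{HP} introduced hypersemitoric systems in response to the question of what the best extensions of a given space are. Their main theorem states that every compact Hamiltonian $\mbS^1$-space has a hypersemitoric extension. They also showed that a degenerate point is unavoidable if there are fewer than two fixed surfaces and three $\Z_k$-spheres cross one level of $J$.

\subsection{Main results}

\begin{definition}
A \emph{tip} is an isolated fixed point at which $J$ is maximal or minimal. A \emph{node} is a fixed point with weights $1$ and $-1$. An orbit is \emph{exceptional} if it is not free and $J$ is neither maximal nor minimal on it. The \emph{width} of $(M,\om,J)$ is
\[
 W:=\sup_{j\in\R}\ \#\{\text{exceptional orbits in $J^{-1}(j)$ other than nodes}\}.
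\]
We set $\nu:=\max\{W-2,0\}$ if there is a tip or if $W=\infty$, and $\nu:=0$ otherwise.
\end{definition}

For compact $M$, the width is the largest number of chains of edges of the Karshon graph~\cite{Kar}, endpoints included, that meet one non-extremal level.

\begin{theorem}\label{thm:main}
Every Hamiltonian $\mbS^1$-space has a hypersemitoric extension with exactly $\nu$ parabolic orbits, and none with fewer. Moreover:
\begin{enumerate}
\item The minimum is attained by an extension for which every fiber of $(J,H)$ has at most two connected components and, over the interior of $J(M)$, each component contains at most one singular orbit.
\item If $M$, $\om$ and $J$ are real analytic, then the minimum is attained by a real analytic extension.
\end{enumerate}
\end{theorem}

Compact spaces without fixed surfaces have $W\le 2$ (see Lemma~\ref{lem:karshon}). Hence we obtain:

\begin{corollary}\label{cor:nondeg}
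A compact Hamiltonian $\mbS^1$-space fails to have an extension without degenerate singular points if and only if it has exactly one fixed surface and $W\geq3$.
\end{corollary}

Next we describe the whole range of possibilities for compact $M$. Let $g$ be the common genus of the fixed surfaces, with $g=0$ if there is a tip. For a set $\cF$ of nodes, let $W_\cF$ be the largest number of exceptional orbits outside $\cF$ on one level of $J$.

\begin{theorem}\label{thm:range}
Let $M$ be compact, let $\cF$ be a set of nodes, and let $d,s_-,s_+\geq0$ be integers. The following are equivalent.
\begin{enumerate}
\item Some hypersemitoric extension has $\cF$ as its set of focus-focus points, has $d$ parabolic orbits, and has $s_-$ and $s_+$ hyperbolic-elliptic points on the minimal and the maximal level of $J$, respectively.
\item We have $s_\pm\geq 2g$, with $s_\pm=0$ if the corresponding level is a tip, and
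\[
 d\equiv s_-+s_+ \pmod 2,\qquad d\geq|s_+-s_-|,\qquad d+s_-+s_+\geq 2(W_\cF+2g-2).
\]
\end{enumerate}
\end{theorem}

This covers all hypersemitoric extensions, since focus-focus points are always nodes and hyperbolic-elliptic points always lie on fixed surfaces.

Finally, one may ask whether degenerate singularities of other types allow a smaller count. They can, but never in a way that survives perturbation.

\begin{theorem}\label{thm:all}
Let $M$ be compact and let $\mathcal E$ be the set of all extensions, with the $C^\infty$ topology.
\begin{enumerate}
\item The extensions with fewer than $\nu$ degenerate orbits are nowhere dense in $\mathcal E$.
\item There is an extension with at most one degenerate point.
\item The hypersemitoric extensions are open in $\mathcal E$. They are dense if and only if there is no $\Z_k$-sphere with $k\geq2$.
\end{enumerate}
\end{theorem}

By item (3), item (1) does not follow from Theorem~\ref{thm:main}. Item (3) also decides the genericity conjecture stated in~\cite[Section 1.5]{HP}.

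\subsection{Background and relation to other works}

Karshon~\cite{Kar} characterized the compact spaces with a toric extension. Hohloch \& Sabatini \& Sepe~\cite{HSS} described the Karshon graphs of semitoric systems, and a criterion for semitoric extensions was announced by these authors together with Symington; see~\cite[Section 1.4]{HP} and Example~\ref{ex:poles}. Corollary~\ref{cor:nondeg} is the corresponding criterion when all non-degenerate singularities are admitted.

The construction in~\cite{HP} uses minimal models and blowups performed on flaps, each of which costs two parabolic orbits. We work on the orbit space instead, and borrow several ideas. Viewing $H$ as a one-parameter family of functions in the sense of Cerf~\cite{Cerf} is suggested in~\cite{HP}, where the singularities of the reduced spaces are named as an obstacle. Our smooth structure on the orbit space comes from the defining monomials of Karshon \& Tolman~\cite{KT1,KT2}, and our markings are a variant of their paintings. Sepe \& Tolman~\cite{ST} showed that a non-degenerate extension induces Morse functions on suitably smoothed reduced spaces; Proposition~\ref{prop:lift} goes in the opposite direction.

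The typical degenerate orbits on $\Z_k$-spheres were classified, and shown to be stable, by Kalashnikov~\cite{Kal}. The failure of density in Theorem~\ref{thm:all}(3) is essentially a consequence of his work, and the openness is noted by Henriksen \& Hohloch \& Martynchuk~\cite{HHM}. We include direct proofs.

\subsection{Sketch of the proof of Theorem~\ref{thm:main}}

Exceptional orbits other than nodes behave like local extrema of the reduced Hamiltonian. There are only two local extrema near a tip, and each parabolic orbit changes their number by one. This gives the lower bound. Conversely, we lift to $M$ any generic family of functions on a surface whose curves of local extrema can accommodate the exceptional orbits. Finding the most economical family then amounts to coloring intervals.

\subsection{Outline of paper}
Section~\ref{sec:prelims} collects local facts and Section~\ref{sec:examples} contains examples. Section~\ref{sec:properties} establishes the obstructions, and Section~\ref{sec:construction} constructs the extensions.

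\section{Preliminaries}\label{sec:prelims}

\subsection{Local models and strands}

The levels of $J$ are compact and connected~\cite{LMTW}. We use two standard local models.
\begin{enumerate}
\item[(A)] Around a fixed point $p$ there are symplectic coordinates $(z,w)\in\C^2$ with
\[
 J=J(p)+\tfrac12(m|z|^2+n|w|^2),
\]
where the \emph{weights} $m,n$ are coprime integers.
\item[(B)] An orbit with stabilizer $\Z_k$, $k\geq1$, has a neighborhood equivariantly diffeomorphic to an open subset of $\R\times(\mbS^1\times_{\Z_k}\C)$. Here $J$ is the first coordinate $j$, and $\Z_k$ acts faithfully on $\C$ by rotations.
\end{enumerate}
We call the coordinate $u=x+\mathrm iy\in\C$ in (B) a \emph{slice coordinate}. We require it to induce the symplectic orientation of the reduced spaces, but the diffeomorphism need not be symplectic. In (B) an invariant function $H$ becomes a $\Z_k$-invariant function $h(j,u)$.

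By connectedness of the levels, each fixed surface and each fixed point with weights of equal sign is an entire extremal level. By properness, the critical values of $J$ form a closed discrete set.

Let $M^\circ$ be $M$ with the tips removed, let $I:=J(M^\circ)$, and let $\pi\colon M^\circ\to X:=M^\circ/\mbS^1$ be the quotient map. The exceptional orbits form a closed set $E\subset X$, whose components we call \emph{strands}. A \emph{cylinder} is a component of the set of points with stabilizer $\Z_k$, for some $k\geq2$. If $M$ is compact, its closure is a \emph{$\Z_k$-sphere}.

The local models and properness give the following facts. The function $J$ maps each strand homeomorphically onto an interval which is closed in $I$, and which is a point exactly if the strand is a node. The endpoints of this interval in $I$ are non-extremal critical values. Only finitely many strands meet the preimage of a bounded set, and at most two converge to a given tip.

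\begin{lemma}[{\cite[Corollary 5.19 and Proposition 5.21]{Kar}}]\label{lem:karshon}
If there are two tips, so that $M$ is compact and has no fixed surface, then every level of $J$ contains at most two exceptional orbits.
\end{lemma}

\subsection{Singular points}\label{sec:sing}

We refer to~\cite{BF} for non-degenerate singular points and their types. Parabolic points are the degenerate points of rank one defined in~\cite[Definition 2.1]{BGK}. The next lemma expresses these notions in our local models; compare~\cite{HP,LP}.

\begin{lemma}\label{lem:types}
Let $H$ be a smooth invariant function.
\begin{enumerate}
\item In model \textup{(B)}, an orbit is singular if and only if $\dd_uh=0$. It is then elliptic-regular, hyperbolic-regular or degenerate according to whether $\det \dd_u^2h$ is positive, negative or zero. It is parabolic if and only if, after a linear change of $(x,y)$,
\begin{equation}\label{eq:bd}
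 h_x=h_y=h_{xx}=h_{xy}=0,\qquad h_{yy}\,h_{xxx}\,h_{jx}\neq0 .
\end{equation}
Equivalently, it is a regular zero of $\Delta_h:=(h_x,h_y,\det \dd_u^2h)$. Orbits in a cylinder are always singular and never parabolic.
\item A point of a fixed surface $\Sigma$ is elliptic-regular if it is a regular point of $H|_\Sigma$. Otherwise it has rank zero, and it is elliptic-elliptic, hyperbolic-elliptic or degenerate according to whether the Hessian of $H|_\Sigma$ has positive, negative or zero determinant.
\item An isolated fixed point $p$ has rank zero. Let $Q$ be the quadratic part of $H$ at $p$. Then $p$ is non-degenerate if and only if, in suitable coordinates \textup{(A)} and modulo multiples of $J-J(p)$, either $Q=a|w|^2$ with $a\neq0$, or $p$ is a node and $Q=\operatorname{Re}(czw)$ with $c\neq0$. It is elliptic-elliptic in the first case and focus-focus in the second.
\end{enumerate}
\end{lemma}

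\begin{proof}
(1) The criteria, including \eqref{eq:bd}, are the definitions written in coordinates. At a zero of $\Delta_h$ where $\dd_u^2h=\operatorname{diag}(0,h_{yy})$, the Jacobian of $\Delta_h$ is $\pm h_{yy}^2h_{xxx}h_{jx}$. If $k\geq2$, invariance gives $\dd_uh=0$ at $u=0$. There the Hessian is a multiple of $|u|^2$ if $k\geq3$, and the cubic terms in $u$ vanish if $k=2$. Either property excludes \eqref{eq:bd}.

(2) Use (A) with $n=0$. By Whitney's theorem on even functions, $H=h(J,w)$ with $h$ smooth. The Hessian of $J$ is definite in $z$ and zero in $w$. At a critical point of $H|_\Sigma$, the Hessian of $H$ equals $\dd_w^2h$ modulo that of $J$. The claims follow.

(3) Invariance gives $\dd H(p)=0$. Non-degeneracy means that $Q$ and $J-J(p)$ span a Cartan subalgebra of $\mathfrak{sp}(4,\R)$. The element $J-J(p)$ has only non-zero imaginary eigenvalues. Among the four types of Cartan subalgebras, only $\langle|z|^2,|w|^2\rangle$ and $\langle|z|^2-|w|^2,\operatorname{Re}(zw)\rangle$ contain such elements. In the second they are the multiples of $|z|^2-|w|^2$.
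\end{proof}

Near a parabolic orbit we can solve $h_x=h_y=0$ for $(j,y)$ as functions of $x$. Along the resulting curve, $j$ has a non-degenerate extremum and $\det \dd_u^2h$ changes sign. Thus exactly one arc of elliptic-regular orbits ends at each parabolic orbit, and $J$ is injective on it.

\begin{lemma}\label{lem:fixed}
Let $p$ be an isolated fixed point which is non-degenerate for $(J,H)$. There is a closed ball $B$ around $p$ such that the following holds for every invariant $H'$ sufficiently $C^3$-close to $H$ on $B$. The type of $p$ is the same for $H'$ as for $H$. If $p$ is focus-focus, it is the only singular point in $B$. If $p$ is elliptic-elliptic, the other singular orbits in $B$ are elliptic-regular, and near $p$ they form two arcs ending at $p$. On these arcs $J$ is injective, and $J-J(p)$ has the sign of $m$ on one and of $n$ on the other.
\end{lemma}

\begin{proof}
Being non-degenerate of a given type is an open condition on $Q$. Use the coordinates of Lemma~\ref{lem:types}(3) and consider the shell $\{v\in\C^2\mid\frac14\le|v|\le4\}$, where the action is locally free. There $(J,Q)$ has no singular point in the focus-focus case. In the elliptic-elliptic case its singular points are those on the two axes, and they are elliptic-regular. The functions $\varepsilon^{-2}(H'(\varepsilon v)-H'(p))$ are $C^2$-close to $Q$ on the shell, uniformly for all small $\varepsilon>0$. By the implicit function theorem they have, respectively, no singular orbit, or one arc of elliptic-regular orbits near each axis, transverse to the levels of $J$. The rescaled shells overlap and cover a punctured ball.
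\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:CP2}
Consider $\CP^2$ with a fixed sphere at $J=0$ and a tip at $J=1$. For $\ell\geq 3$, perform $\ell$ equivariant blowups of size $\lambda<1/\ell$ on the sphere, and then blow up each new node with size $\mu<\lambda$. This is possible by~\cite[Proposition 7.2]{Kar}, and it produces $\ell$ $\Z_2$-spheres over $[\lambda-\mu,\lambda+\mu]$. Hence $\nu=\ell-2$.

For $\ell=3$ this space is extended in~\cite[Section 3]{HP} with two parabolic orbits. By Theorem~\ref{thm:range} one suffices, at the price of a hyperbolic-elliptic point. For any $\ell$, a small blowup at the tip creates a second fixed sphere, and $\nu$ drops to zero.
\end{example}

\begin{example}\label{ex:poles}
Use instead three blowups of sizes $\frac15,\frac15,\frac25$ on the sphere, and $\mu=\frac1{10}$. Two $\Z_2$-spheres lie over $[\frac1{10},\frac3{10}]$ and one over $[\frac3{10},\frac5{10}]$. No level contains more than two orbits with finite non-trivial stabilizer. Nevertheless $W=3$, so every extension has a degenerate point. Thus, in the semitoric criterion as quoted in~\cite[Section 1.4]{HP}, the poles of the $\Z_k$-spheres have to be counted as well.
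\end{example}

\begin{example}
Start with $\C^2$ and $J=\frac12(|z|^2+|w|^2)$. Choose linear forms $w_1,w_2,\ldots$ of norm one and integers $k_i\geq2$ such that the cones $\{k_i|w_i|^2<2J\}$ are pairwise disjoint. The circle generated by $G_i:=J-\frac12k_i|w_i|^2$ acts freely on $\{G_i=i\}$. Remove all the sets $\{G_i>i\}$ by symplectic cutting~\cite{Ler}. The $i$-th cut creates a $\Z_{k_i}$-cylinder over $]i,\infty[$. So $W=\infty$, and every hypersemitoric extension has infinitely many parabolic orbits.
\end{example}

\section{Properties of the extensions of an $\mbS^1$-action}\label{sec:properties}

\subsection{Stability}

\begin{proposition}\label{prop:stable}
Let $H$ be hypersemitoric. Every invariant $H'$ sufficiently close to $H$ in the strong $C^3$ topology is hypersemitoric and has the same number of parabolic orbits.
\end{proposition}

\begin{proof}
A regular or non-degenerate orbit has a compact neighborhood containing no degenerate point of any $H'$ which is $C^3$-close to $H$ on it. For isolated fixed points this is Lemma~\ref{lem:fixed}. Elsewhere it holds because $\Delta_h\neq0$ is an open condition, where on a fixed surface we use $h(j,w)$ from the proof of Lemma~\ref{lem:types}(2). A parabolic orbit is a regular zero of $\Delta_h$. Hence in a small compact neighborhood of it, every nearby $H'$ has exactly one degenerate orbit, which is parabolic. Now take a locally finite cover by such neighborhoods, choosing those of the parabolic orbits pairwise disjoint.
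\end{proof}

\subsection{Counting degenerate orbits}

\begin{definition}
A smooth invariant function $H$ is \emph{tame} if no fixed point is degenerate, and every degenerate orbit has a neighborhood in which each level of $J$ contains at most one free elliptic-regular orbit.
\end{definition}

Hypersemitoric extensions are tame by Section~\ref{sec:sing}. For tame $H$, let $Y\subset X$ consist of
\begin{itemize}
\item the exceptional orbits other than focus-focus points,
\item the free elliptic-regular orbits, and
\item the elliptic-elliptic points on fixed surfaces.
\end{itemize}
Lemmas~\ref{lem:types} and~\ref{lem:fixed} and the implicit function theorem yield:
\begin{itemize}
\item[$(*)$] If $o\in X$ is regular or non-degenerate, then either $o\notin\overline Y$, or $o\in Y$ and $J\colon Y\to I$ is a local homeomorphism at $o$.
\end{itemize}
For an isolated elliptic-elliptic point $o\in X$, note that the weights have opposite signs, so the two arcs of Lemma~\ref{lem:fixed} lie on opposite sides of its level. They contain all other exceptional orbits near $o$, since these are singular.

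\begin{proposition}\label{prop:lower}
A tame function has at least $\nu$ degenerate orbits.
\end{proposition}

\begin{proof}
Suppose that there are $d<\infty$ degenerate orbits, of which $d_c$ lie on the level $c\in I$. Put $N(j):=\#(Y\cap J^{-1}(j))$. Near a degenerate orbit on the level $c$, the set $Y$ consists of the cylinder through that orbit, if there is one, and at most one further point on each level. In a smaller neighborhood there is no such further point on the level $c$ itself. Together with $(*)$ and properness, this shows that $N$ is finite and that
\[
 N(c)\le N(j)\le N(c)+d_c\qquad\text{for all $j$ near $c$.}
\]
So, as $j$ moves through $I$ in either direction, $N$ can drop only on arrival at a level $c$, and then by at most $d_c$. Therefore
\[
 W\le\sup N\le\inf N+d<\infty .
\]
If there is a tip, then $N=2$ near its level by Lemma~\ref{lem:fixed}, and so $d\geq W-2$.
\end{proof}

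To treat Theorem~\ref{thm:range}, we put
\[
 e_\pm:=s_\pm+2-2g,\qquad \ell:=\tfrac12(d+e_-+e_+).
\]
Condition (2) of that theorem is equivalent to
\begin{equation}\label{eq:cond}
 e_\pm\geq2\ \text{ with equality at tips},\qquad \ell\in\Z,\qquad \ell\geq\max\{e_-,e_+,W_\cF\}.
\end{equation}

\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorem~\ref{thm:range}]
Parabolic orbits are free and do not belong to $Y$. So $(*)$ shows that every component of $Y$ is an arc on which $J$ is injective. Each end of such an arc is at a parabolic orbit, on a fixed surface, or at a tip. A parabolic orbit accounts for one end and a tip for two. A fixed surface $\Sigma$ accounts for one end per local extremum of the Morse function $H|_\Sigma$. This function has $s_\pm$ saddles, hence $e_\pm\geq2$ local extrema. Thus $Y$ has exactly $\ell$ components. Each of them meets each level at most once, which gives \eqref{eq:cond}.
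\end{proof}

\subsection{Generic extensions}

Let $M$ be compact and let $\mathcal H$ be the Fr\'echet space of smooth invariant functions. Along a $\Z_k$-cylinder with $k\geq3$, the Taylor series in $u$ has the form
\[
 h=h(j,0)+a(j)|u|^2+b(j)|u|^4+\operatorname{Re}\big(c(j)u^k\big)+\ldots,
\]
where the dots stand for the remaining invariant monomials. Call $H\in\mathcal H$ \emph{generic} if:
\begin{enumerate}
\item[(G1)] no fixed point is degenerate;
\item[(G2)] every free degenerate orbit is parabolic;
\item[(G3)] at each degenerate orbit of a $\Z_2$-cylinder, $\dd_u^2h$ has rank one and the quartic part of $h$ does not vanish on its kernel;
\item[(G4)] at each degenerate orbit of a $\Z_k$-cylinder with $k\geq3$, we have $bc\,(b^2-|c|^2)\neq0$.
\end{enumerate}

Condition (G1) is open and dense by Lemma~\ref{lem:types}. Condition (G2) is residual by Thom's jet transversality theorem, since the $2$-jets with $\Delta_h=0$ form a stratum of codimension three, transversality to which is \eqref{eq:bd}, and a stratum of codimension five. Conditions (G3) and (G4) say that a curve in a space of invariant polynomials in $u$ avoids a closed semialgebraic set of codimension at least two. Over a compact interval this is open, and it can be achieved by adding a small invariant polynomial times a cutoff function. By Baire's theorem, generic functions are dense in $\mathcal H$. They are extensions by (G2), so $\mathcal E$ is dense in $\mathcal H$.

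\begin{lemma}\label{lem:generic}
Every generic function has a neighborhood in $\mathcal H$ consisting of tame functions.
\end{lemma}

\begin{proof}
Let $H$ be generic and let $o$ be a degenerate orbit in a $\Z_k$-cylinder. We first show that near $o$ each level contains at most one free elliptic-regular orbit.

Let $k=2$, and let $\partial_x$ span the kernel of the Hessian at $o$. Solving $h_y=0$ for $y$ and substituting into $h$ gives a function $G(j,x)$ which is even in $x$. As $h$ has no cubic terms in $u$, we have $G_{xxxx}=h_{xxxx}\neq0$ at $o$. By Rolle's theorem, $G_x(j,\cdot)$ has at most three zeros near $o$, namely $0$ and a pair $\pm x_0$. This pair represents a single orbit.

Let $k\geq3$ and write $u=re^{\mathrm i\varphi}$. The function $r^{-k}\partial_\varphi h$ is smooth and equals $\operatorname{Re}(\mathrm ikc\,e^{\mathrm ik\varphi})$ at $r=0$. Hence, modulo $\Z_k$, the restriction of $h$ to each small circle has exactly two critical points: a maximum $\varphi_+(j,r)$ and a minimum $\varphi_-(j,r)$. Both are smooth up to $r=0$. With $k':=\min\{k,4\}$ we have
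\[
 G_\pm(j,r):=h(j,re^{\mathrm i\varphi_\pm})=h(j,0)+a(j)r^2+b_\pm(j)r^{k'}+O(r^{k'+1}).
\]
Here $b_\pm$ equals $\pm|c|$ for $k=3$, equals $b\pm|c|$ for $k=4$, and equals $b$ for $k\geq5$. So $b_\pm\neq0$ near $o$. The function $R_\pm:=r^{-1}\partial_rG_\pm$ satisfies $R_\pm(j,0)=2a(j)$ and
\[
 \partial_rR_\pm=r^{k'-3}\big(k'(k'-2)b_\pm+O(r)\big),
\]
so it is strictly monotone in $r$. A non-degenerate local maximum of $h(j,\cdot)$ with $r>0$ lies on the branch $\varphi_+$, at a zero through which $R_+$ decreases. Thus there is at most one, and only if $a(j)>0$. Likewise there is at most one local minimum with $r>0$, and only if $a(j)<0$. This proves the claim.

Both arguments use only the non-vanishing of finitely many functions that depend continuously on $H\in\mathcal H$. So one neighborhood of $o$ works for all $H'$ near $H$. By the proof of Proposition~\ref{prop:stable}, every other orbit has a neighborhood in which all degenerate orbits of nearby $H'$ are parabolic. Compactness of $M$ finishes the proof.
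\end{proof}

\begin{proof}[Proof of items $(1)$ and $(3)$ of Theorem~\ref{thm:all}]
By Lemma~\ref{lem:generic}, the tame functions contain an open dense subset of $\mathcal H$. Since $\mathcal E$ is dense in $\mathcal H$, item (1) follows from Proposition~\ref{prop:lower}.

Openness in item (3) is Proposition~\ref{prop:stable}. If there is no cylinder, generic functions are hypersemitoric. If there is a cylinder, consider the functions for which $\dd_u^2h$ is positive definite at one chosen orbit of it and negative definite at another. They form a non-empty open subset of $\mathcal H$, which therefore meets $\mathcal E$. Each of them has a degenerate orbit in the cylinder, and this orbit is not parabolic by Lemma~\ref{lem:types}(1).
\end{proof}

\section{Every Hamiltonian $\mbS^1$-space has an optimal extension}\label{sec:construction}

\subsection{Preparations: smoothing the orbit space}

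Fix coordinates (A) at each isolated fixed point. From now on $m,n>0$, and the weights are written $(m,-n)$ at a non-extremal fixed point and $\pm(m,n)$ at a tip. Near a tip we use the invariant function $q:=w^m/z^n$ with values in $\CP^1$.

\begin{lemma}\label{lem:smooth}
Each strand $\sigma$ has a neighborhood in $X$ with a complex-valued function $P$, vanishing on $\sigma$, such that:
\begin{enumerate}
\item $P=z^nw^m$ near each fixed point in $\sigma$;
\item near each other orbit with $P=0$ and stabilizer $\Z_k$, we have $P=u^k$ for a slice coordinate $u$;
\item $P=q$ or $P=1/q$ near a tip to which $\sigma$ converges.
\end{enumerate}
The charts $(J,P)$ and the usual smooth structure on $X\setminus E$ make $X$ a smooth manifold, with the fixed surfaces as boundary, such that $\pi$ is smooth. The map $J\colon X\to I$ is a trivial bundle whose fiber is a closed connected oriented surface $\Sigma$.
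\end{lemma}

\begin{proof}
For weights $(m,-n)$, the map $(J,z^nw^m)$ is a homeomorphism $\C^2/\mbS^1\to\R\times\C$ and a diffeomorphism where $zw\neq0$. Indeed, $J$ and $|z^nw^m|$ determine $|z|$ and $|w|$, and the argument of $z^nw^m$ then determines the orbit. Near the punctured $z$-axis use the slice $z>0$, on which $z$ is a smooth function of $(J,|w|^2)$. Then $u:=z^{n/m}w$ is a slice coordinate with $u^m=z^nw^m$. At a tip, $u:=z^{-n/m}w$ is a slice coordinate with $u^m=q$. The $w$-axis is treated symmetrically.

Thus (1) and (3) prescribe slice coordinates near the ends of the cylinders, and we have to interpolate between them. Flowing along an invariant vector field on which $\dd J=1$ gives one slice coordinate $v$ along a whole cylinder. Any other has the form $\phi_j(v)$, for a smooth family of germs of orientation preserving, $\Z_k$-equivariant diffeomorphisms of $(\C,0)$. Such a germ is joined to its linear part by $t^{-1}\phi_j(tv)$. The linear parts form a connected group, namely $\mathrm{GL}^+(2,\R)$ for $k=2$ and $\C^*$ for $k\geq3$. So the interpolation exists, and it defines $P$ near $\sigma$.

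The map $(J,P)$ is a local homeomorphism which embeds $\sigma$, so it is injective near $\sigma$. It is a local diffeomorphism away from $E$. Along a fixed surface, $(J,w)$ from the proof of Lemma~\ref{lem:types}(2) is a boundary chart. Now $J\colon X\to I$ is a proper submersion, and Ehresmann's theorem applies.
\end{proof}

Near a tip, $(J,q)$ trivializes this bundle, so $\Sigma$ is then a sphere.

\subsection{Lifting families of functions on a surface}

\begin{definition}
A \emph{Cerf family} is a smooth function $f\colon I\times\Sigma\to\R$ such that all degenerate critical points of the functions $f_j:=f(j,\cdot)$ lie over the interior of $I$ and satisfy \eqref{eq:bd}. It \emph{closes up} if, near the level of each tip, $f_j$ is independent of $j$ and has exactly two critical points.

An \emph{extremal arc} is a component of the set of non-degenerate local extrema of the $f_j$ in $I\times\Sigma$. A \emph{marking} is a continuous injection $\iota\colon E\to I\times\Sigma$ over $I$ which sends each strand into an extremal arc, except that a node may instead be sent to a regular point of $f_j$.
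\end{definition}

\begin{proposition}\label{prop:lift}
Let $f$ be a Cerf family with a marking $\iota$. There are a diffeomorphism $\Phi\colon X\to I\times\Sigma$ over $I$ extending $\iota$ and a smooth invariant function $H$ on $M^\circ$ such that, with $H_0:=f\circ\Phi\circ\pi$:
\begin{enumerate}
\item The fibers of $(J,H)$ and of $(J,H_0)$ have the same connected components. If every level set of every $f_j$ has at most two components, so does every fiber of $(J,H)$.
\item The degenerate orbits of $(J,H)$ are parabolic, and $\Phi$ maps them bijectively to the degenerate critical points of the $f_j$.
\item The focus-focus points are the nodes sent to regular points, and $H=H_0$ on the fixed surfaces.
\end{enumerate}
If $f$ closes up, then $H$ can be chosen to extend smoothly to $M$, with the tips as elliptic-elliptic points. It is then a hypersemitoric extension.
\end{proposition}

\begin{proof}
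\textbf{Step 1:} \emph{Matching the strands with their images.}
For each strand $\sigma$ choose a chart $(j,\zeta)$ along $\iota(\sigma)$, where $\zeta$ is a positively oriented complex coordinate on the fibers and vanishes on $\iota(\sigma)$. If $\iota(\sigma)$ lies in an extremal arc, the Morse lemma with parameters lets us arrange
\[
 f=\alpha(j)\pm|\zeta|^2 .
\]
We construct $\Phi$ such that $\zeta\circ\Phi=P$ near every strand.

Lift $\partial_j$ to vector fields on $X$ and on $I\times\Sigma$ which annihilate $P$ near the strands and $\zeta$ near their images, respectively. If $f$ closes up, then near the levels of the tips we take $\zeta$ independent of $j$ and use the vector fields of the product structures $(J,q)$ and $I\times\Sigma$. The flows trivialize both bundles. In these trivializations we seek a smooth path $\Phi_j$ of orientation preserving diffeomorphisms of $\Sigma$ which, for $j$ near $J(\sigma)$, has a prescribed germ
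\[
 \gamma_\sigma\colon(\Sigma,x_\sigma)\to(\Sigma,y_\sigma)
\]
independent of $j$. If two strands $\sigma\neq\sigma'$ meet a common level, then $x_\sigma\neq x_{\sigma'}$ and $y_\sigma\neq y_{\sigma'}$.

By the disk theorem~\cite[Chapter 8]{Hir}, finitely many orientation preserving germs with distinct sources and distinct targets can be achieved by an isotopy. The isotopy can be taken stationary near those sources where the germ is already correct. Choose $\Phi_{j_0}$ with the required germs at one regular value $j_0$, and let $j$ move away from $j_0$ in both directions. Keep $\Phi_j$ constant, except on a short compact interval of regular values just before each level at which new strands begin. On that interval insert an isotopy which achieves the new germs and is stationary near the strands already present. Since the critical values are discrete, this defines $\Phi$.

\textbf{Step 2:} \emph{Adjusting $\Phi$ near the tips.}
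Suppose that $f$ closes up. Near a tip the fiber of $X$ is $\CP^1$, and the only possible strands are $q=0$ and $q=\infty$. Their germs $\gamma_\sigma$ send the circles $|q|=\mathrm{const}$ to level curves of $f_j$. At a pole which is not a strand, choose such a germ using a Morse chart at a remaining critical point. Between its two critical points, $f_j$ is a trivial circle bundle. Since $\mathrm{Diff}^+(\mbS^1)$ is connected, the two germs extend to a diffeomorphism $\Psi\colon\CP^1\to\Sigma$ sending all circles $|q|=\mathrm{const}$ to level curves.

The maps $\Psi$ and $\Phi_j$ agree near the strands, of which there are at most two. The mapping class groups of the sphere and of the disk are trivial, and that of the annulus is generated by a Dehn twist~\cite[Chapter 2]{FM}. This twist can be chosen to preserve the circles $|q|=\mathrm{const}$. After composing $\Psi$ with a power of it, $\Phi_j$ is isotopic to $\Psi$ relative to neighborhoods of the strands. Inserting this isotopy, we obtain $\Phi_j=\Psi$ near the level of the tip. There $H_0$ depends only on $(J,|q|)$.

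\textbf{Step 3:} \emph{Correcting $H_0$ along the strands.}
The function $H_0$ is smooth on $M^\circ$. Away from the exceptional orbits it satisfies (2) and (3) by Lemma~\ref{lem:types}. Near a node $p$ sent to a regular point, it is a smooth function of $(J,zw)$ with non-zero derivative in $zw$. Its quadratic part is then $\operatorname{Re}(czw)$ modulo $J-J(p)$, with $c\neq0$, so $p$ is focus-focus.

Every other strand $\sigma$ has a neighborhood $U$ in which $H_0=\alpha(J)\pm|P|^2$. We take these neighborhoods pairwise disjoint, locally finite, and disjoint from the remaining nodes and the fixed surfaces. Cover $\sigma$ by tubes
\[
 T_i=\{J\in I_i,\ |P|<r_i\}\cong I_i\times\text{disk},\qquad i=1,2,\ldots,
\]
where the open intervals $I_i$ are locally finite in $I$. We require each $T_i$ to be relatively compact in $U$ and to lie in a neighborhood as in item (1) or (2) of Lemma~\ref{lem:smooth}. Accordingly, put $\rho_i:=|z|^2+|w|^2$ or $\rho_i:=|u|^2$. In both cases $\rho_i$ is smooth on $\pi^{-1}(T_i)$, depends only on $(J,|P|)$, and increases with $|P|$.

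Choose smooth functions $\theta_i\geq0$, compactly supported in $I_i$, with $\sum\theta_i>0$ on $J(\sigma)$. Choose smooth functions $\chi_i\geq0$, compactly supported in $[0,r_i[$ and equal to $1$ near $0$. On $U$ define
\[
 H:=\alpha(J)\pm\big(|P|^2+\psi\big),\qquad \psi:=\sum_i\varepsilon_i\,\theta_i(J)\,\chi_i(|P|)\,\rho_i ,
\]
and outside these neighborhoods put $H:=H_0$. Since $\chi_i'$ vanishes near $0$, we can choose $\varepsilon_i>0$ such that $|\varepsilon_i\theta_i\chi_i'\rho_i|\le2^{-i}|P|$. Then, on each level of $J$,
\begin{equation}\label{eq:mono}
 \frac{\partial}{\partial|P|}\big(|P|^2+\psi\big)\geq|P|>0\qquad\text{where }P\neq0 .
\end{equation}
So all singular points in the tubes lie on $P=0$.

Consider a non-fixed orbit with $P=0$ and stabilizer $\Z_k$. The $u$-Hessian of $|P|^2=|u|^{2k}$ is positive semidefinite, and definite if $k=1$. The $u$-Hessian of every $\rho_i$ defined there is positive definite. For instance, on a level near the $z$-axis we have $|z|^2+|w|^2=\mathrm{const}+(1+n/m)|w|^2$. If $k\geq2$, the orbit lies in $\sigma$, so some $\rho_i$ has a positive coefficient. Hence the orbit is elliptic-regular in all cases.

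At a fixed point $p\in\sigma$, the quadratic part of $H$ modulo $J-J(p)$ is a non-zero multiple of $|z|^2+|w|^2$. So $p$ is elliptic-elliptic by Lemma~\ref{lem:types}(3). This proves (2) and (3).

On each level that it meets, the union of the tubes around $\sigma$ is a disk. By \eqref{eq:mono}, both $H$ and $H_0$ are strictly monotone functions of $|P|$ on this disk, and they agree near its boundary. So the components of their fibers coincide. Since $\psi\geq0$, every value of $H$ on the disk is a value of $H_0$ on the disk. Hence no fiber has gained components, which proves (1).

\textbf{Step 4:} \emph{Extending over the tips.}
Suppose that $f$ closes up. By Steps 2 and 3, in a punctured neighborhood of a tip $H$ depends only on $|z|$ and $|w|$. By Whitney's theorem, $H=\eta(J,|w|^2)$ there, with $\eta$ smooth. The points off the axes are regular and those on the axes are elliptic-regular. Thus $\partial_2\eta$ vanishes nowhere, and has a constant sign $\pm$.

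Let $\kappa(J)\in[0,1]$ be a cutoff function which is $0$ near the tip and $1$ outside this neighborhood. Replace $H$ by
\[
 \kappa(J)\,H\pm(1-\kappa(J))\,|w|^2 .
\]
The derivative with respect to $|w|^2$ keeps its sign, so the fibers and the singular points in the punctured neighborhood are unchanged. Near the tip the new function is $\pm|w|^2$. Hence it is smooth there, and the tip is elliptic-elliptic.
\end{proof}

\subsection{Two technical lemmas}

\begin{lemma}\label{lem:model}
Let $(I_i)$ be a family of non-empty intervals which are open in $I$, with repetitions allowed. Assume that it is locally finite in $\R$, and that the boundary points of each $I_i$ in $I$ lie in the interior of $I$. Then there is a Cerf family such that:
\begin{enumerate}
\item its extremal arcs are two \emph{long arcs} over $I$ and one arc over each $I_i$;
\item it has one degenerate critical point for each $i$ and each boundary point of $I_i$ in $I$, and no others;
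\item each level set of each $f_j$ has at most two components and at most one critical point.
\end{enumerate}
If no $I_i$ has the level of a tip in its closure, the family can be chosen to close up.
\end{lemma}

\begin{proof}
Let $f^0$ be the usual height function on $\Sigma$. It has one local minimum, one local maximum, distinct critical values, and at most two components in each level set. Choose disjoint compact intervals $K_i$ strictly between its two lowest critical values, and let $A_i:=(f^0)^{-1}(K_i)$. In the interior of the annulus $A_i$ choose a square with coordinates $|x|,|y|<2$ in which $f^0=\mathrm{const}+\lambda_ix$, where $\lambda_i>0$ is small.

Let $\beta(x):=\exp(-1/(1-x^2))$ for $|x|<1$ and $\beta(x):=0$ otherwise. On the $i$-th square put
\[
 f_j:=f^0-\lambda_i\,t_i(j)\,\beta(x)\beta(y),
\]
with $t_i\geq0$ to be chosen, and put $f_j:=f^0$ elsewhere. The critical points in the square are given by $y=0$ and $t_i\beta(0)\beta'(x)=1$. We have $\beta''=\beta\cdot(6x^4-2)/(1-x^2)^4$. So on the set where $\beta'>0$, the function $\beta'$ has a single critical point, a non-degenerate maximum.

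Let $t_*:=1/(\beta(0)\max\beta')$. There is no critical point in the square for $t_i<t_*$. For $t_i>t_*$ there are a local minimum and a saddle of higher value, both non-degenerate. For $t_i=t_*$ there is one degenerate critical point, which satisfies \eqref{eq:bd} provided that $t_i'\neq0$.

Choose smooth $t_i\colon I\to[0,2t_*]$ which exceed $t_*$ exactly on $I_i$, and which equal $t_*$ only at its boundary points, with non-zero derivative. Take their supports so close to $\overline{I_i}$ that they are locally finite and, in the situation of the last claim, stay away from the levels of the tips. This gives (1), (2) and the last claim.

For small $\lambda_i$, every $f_j$ maps the interior of $A_i$ into the interior of $K_i$. A level set in $A_i$ has two components from the value of the local minimum up to, but excluding, the value of the saddle. Otherwise it is connected. This gives (3).
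\end{proof}

The second lemma is the greedy coloring of interval graphs.

\begin{lemma}\label{lem:color}
Let $\ell\geq2$, and let $\mathcal S$ be a set of strands of which at most $\ell$ meet any one level. Then $\mathcal S$ can be colored with $1,\ldots,\ell$ so that strands meeting a common level have different colors, and strands converging to a tip have color $1$ or $2$.
\end{lemma}

\begin{proof}
Color the strands meeting one level, then move away from it in both directions and color strands as they begin. A new strand conflicts only with colored strands present at its first level, and there are at most $\ell-1$ of those. If there is one tip, at most two strands converge to it, and we permute the colors. If there are two tips, the colors $1$ and $2$ suffice by Lemma~\ref{lem:karshon}.
\end{proof}

\subsection{Proofs of the main theorems}

In each proof we choose intervals in Lemma~\ref{lem:model} and define a marking from a coloring. Strands of colors $1$ and $2$ go into the two long arcs, and each further color goes into one further arc. The nodes that are to become focus-focus points go to distinct regular level sets of the corresponding $f_j$.

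\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Proposition~\ref{prop:lower}. For the construction we make all nodes focus-focus. If $W<\infty$, we color the other strands with $\max\{W,2\}$ colors.

\textbf{Case 1: $W\le2$.} We use no intervals.

\textbf{Case 2: $2<W<\infty$ and there is no tip.} We use $W-2$ intervals equal to $I$. As in Case 1, there is no degenerate critical point.

\textbf{Case 3: $2<W<\infty$ and there is a tip.} By Lemma~\ref{lem:karshon} there is only one, say at the minimum of $J$. Choose $j_1$ strictly between the minimum and the next critical value, and use $W-2$ intervals equal to $I\cap\,]j_1,\infty[$. Every strand not converging to the tip lies over this interval. There are $W-2$ degenerate critical points.

\textbf{Case 4: $W=\infty$.} There is at most one tip, and the strands converging to it go into the long arcs. Every other strand $\sigma$ which is not a node gets its own arc, over a small open neighborhood of $J(\sigma)$. These intervals form a locally finite family.

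In all cases the family closes up. Proposition~\ref{prop:lift} yields a hypersemitoric extension with $\nu$ parabolic orbits; in Case 4 their number is infinite by the lower bound. Item (1) follows from Lemma~\ref{lem:model}(3), Proposition~\ref{prop:lift}(1) and the placement of the nodes.

For item (2), recall that real analytic functions are dense in the strong $C^\infty$ topology~\cite[Chapter 2, Section 5]{Hir}. The action is the flow of an analytic vector field, so averaging over $\mbS^1$ preserves analyticity. Averaging also preserves strong closeness to the invariant function $H$, because the invariant compact sets $J^{-1}([i,i+1])$, $i\in\Z$, form a locally finite cover of $M$. Now apply Proposition~\ref{prop:stable}.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(1)$ in Theorem~\ref{thm:range}]
Assume \eqref{eq:cond}. Choose $j_-<j_+$ in the interior of $I$ such that $]j_-,j_+[$ contains all non-extremal critical values. Take $\ell-2$ copies of this interval. Prolong $e_--2$ of them to the lower end of $I$ and, independently, $e_+-2$ of them to the upper end, endpoints included. No interval is prolonged towards a tip, so the family of Lemma~\ref{lem:model} closes up. Its number of degenerate critical points is
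\[
 2(\ell-2)-(e_--2)-(e_+-2)=d .
\]
On a fixed surface it has $e_\pm$ local extrema, hence $s_\pm$ saddles.

Make the nodes in $\cF$ focus-focus, and color all other strands with $\ell\geq W_\cF$ colors. Strands not converging to a tip lie over $]j_-,j_+[$, so this defines a marking. Proposition~\ref{prop:lift} and Lemma~\ref{lem:types}(2) give the required extension.
\end{proof}

\begin{proof}[Proof of item $(2)$ of Theorem~\ref{thm:all}]
By Theorem~\ref{thm:main} we may assume $\nu>0$, so that there is exactly one tip $p$. Use $W-2$ intervals equal to $I$, as in Case 2 above. This family does not close up, but Proposition~\ref{prop:lift} still gives a function $H$ on $M^\circ=M\setminus\{p\}$ without degenerate points.

Let $(\theta_i)$ be a locally finite partition of unity on $I$ with compact supports. Choose $\varepsilon_i>0$ with $\|\varepsilon_i\theta_i(J)H\|_{C^i(M)}\le2^{-i}$, and put $\kappa:=\sum\varepsilon_i\theta_i>0$. Then $\kappa(J)H$ extends smoothly to $M$. By Lemma~\ref{lem:types}, multiplication by a positive function of $J$ changes neither the singular points in $M^\circ$ nor their types. So $p$ is the only degenerate point.
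\end{proof}

\end{document}
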